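\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathbb{E}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\trace}{\mathrm{tr}}
\newcommand{\vectorize}{\mathrm{vec}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\HS}{\mathrm{HS}}

\title{A Short Proof of Benign Overfitting in Time Series Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakakita and Imaizumi showed that the sharp risk bounds for minimum-norm interpolation remain valid for Gaussian time series with coherent temporal covariances. We give a short, self-contained proof of their main theorem, including its lower bound. The proof combines one elementary concentration lemma with three deterministic lemmas of a few lines each, and it uses neither leave-one-out matrices nor the Sherman--Morrison--Woodbury formula. It also gives explicit constants, improves the dependence on the failure probability $\delta$, and does not need the principal components of the covariates to be independent. One correction to the printed statement is necessary: its factor $\log(1/\delta)$ is too small for $\delta$ near one and must be read as $1+\log(1/\delta)$, as in the original proof. Finally, we recover the companion lower bounds and treat a vector autoregression outside the original model.
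\end{abstract}

\maketitle

\section{Introduction}

This study concerns the linear regression model
\begin{align}
    y_t=\langle\beta^*,x_t\rangle+\varepsilon_t,\quad t=1,\ldots,n, \label{def:model}
\end{align}
in which the covariates $x_t\in\R^p$ and the noise $\varepsilon_t\in\R$ form two mutually independent centered Gaussian processes. Each process may be correlated over time. The dimension $p$ exceeds $n$, and $\beta^*$ is estimated by the shortest vector that fits the data exactly.

For independent observations, \citet{bartlett2020} and \citet{tsigler2023} described the risk of this estimator through the effective ranks of the covariance matrix. \citet[Theorem 1]{nakakita2022} carried the description over to time series. Their theorem is a dichotomy. If removing fewer than $n/c$ leading eigenvalues leaves a spectrum of large effective rank, the risk obeys the same upper bound as for independent data. If not, the risk is bounded from below by a constant multiple of the noise level.

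Two parts of that proof are long. The first is the variance, which is expanded into one term per eigendirection. Each term is rewritten with a leave-one-out Gram matrix, and one must control both the spectra of these matrices and the projections of Gaussian vectors onto their random eigenspaces. The second is the bias, which is bounded by a sum of five terms derived from an implicit equation for the leading coordinates of the estimator and from the Woodbury formula.

We show that both parts can be avoided. Our results are as follows. (i) We prove both halves of the dichotomy from first principles, with explicit constants and a smaller deviation term (Theorem \ref{thm:upper}). (ii) We obtain the companion lower bounds of \citet[Theorem 2]{nakakita2022} from the same concentration lemma (Theorem \ref{thm:lower}). (iii) We observe that the proof of the dichotomy does not use independence across eigendirections, so that it covers further processes (Section \ref{sec:example}).

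Technically, the proof is organized around the matrix $W$ that maps the noise to the prediction error. The interpolation constraint shows that $\|W\|$ is at most of order $n^{-1/2}$. This one estimate serves for both the variance and the bias, once we subtract from $\beta^*$ a vector that the estimator reproduces exactly. For the lower bound, we write down a right inverse of the leading block of $W$.

\subsection{Related studies}
Two groups of studies are relevant here.

\textit{Proofs for independent data}:
\citet{bartlett2020} introduced the effective ranks into this problem and gave the leave-one-out analysis of the variance.
\citet{tsigler2023} split the coordinates into a head and a tail, and derived sharp upper bounds from spectral estimates for the two blocks. We keep their splitting, the same kind of spectral estimates, and their treatment of the tail part of the variance.
\citet{mcrae2022} gave a simple linear-algebraic proof of upper bounds, which is the closest to ours in aim. Their bias bound is for signals supported on the head and involves the unweighted norm of the signal. They also require the normalized Gram matrix of the head to be close to the identity, which coherence does not guarantee.
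\citet{lecue2022} obtained sharp rates, improved deviation probabilities, and lower bounds in expectation by treating the head of the estimator as a ridge estimator and applying the Dvoretzky--Milman theorem to the tail.
\citet{chinot2020} started from the interpolation constraint, as we do. They allow arbitrary noise, and their bound does not fall below the noise level.
\citet{koehler2021}, \citet{barzilai2026}, and \citet{adamczak2026} developed methods that apply to other norms.
Two of our steps are borrowed from sparse recovery. The vector that we subtract from $\beta^*$ is a least-squares dual certificate \citep{fuchs2004}, and bounding the head of an error by its tail through the data constraint is familiar from \citet{candes2006}.

\textit{Over-parameterized models with dependent data}:
The model, the coherence assumption, and the two theorems reproved here are due to \citet{nakakita2022}. So is the observation that the estimator is unchanged by whitening in time, which is our first step.
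\citet{atanasov2024} and \citet{moniri2024} computed the asymptotic risk of ridge regression when all coordinates share one temporal covariance.

\subsection{Organization}
Section \ref{sec:setting} recalls the model, and Section \ref{sec:result} states the theorems. Section \ref{sec:outline} explains the proof and compares it with the original one. Section \ref{sec:example} gives an example, and Section \ref{sec:conclusion} concludes. Appendices \ref{app:notation}--\ref{app:bounds} contain the whole proof of Theorem \ref{thm:upper}, and Appendix \ref{app:lower} proves Theorem \ref{thm:lower}.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\|v\|_M^2=v^\top Mv$. For a matrix $M$, $M^\dagger$ is its pseudo-inverse and $\vectorize(M)$ stacks its columns. The symbols $\preceq$ and $\otimes$ stand for the positive semi-definite order and the Kronecker product. A subscript on $\Ep$ lists the variables that are integrated out, the others being held fixed.

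\section{Setting and assumption}\label{sec:setting}

\subsection{Gaussian covariate process}
Let $\Sigma=U\Lambda U^\top$ be the spatial covariance, where $U=[e_1,\ldots,e_p]$ is orthogonal, $\Lambda=\diag\{\lambda_1,\ldots,\lambda_p\}$, and $\lambda_1\ge\cdots\ge\lambda_p>0$. Directions with eigenvalue zero would affect neither the data nor the risk, so they are discarded, and the condition $\lambda_{n+1}>0$ becomes $p>n$. Given positive definite $n\times n$ temporal covariances $\Xi_{1,n},\ldots,\Xi_{p,n}$ and independent vectors $z_i\sim N(\mathbf{0},I_n)$, the design matrix is
\begin{align}
    X=[x_1,\ldots,x_n]^\top=\left[\Xi_{1,n}^{1/2}z_1,\ldots,\Xi_{p,n}^{1/2}z_p\right]\Lambda^{1/2}U^\top. \label{def:process}
\end{align}

\subsection{Regression problem and interpolation estimator}
In matrix form, \eqref{def:model} reads $Y=X\beta^*+\mathcal{E}$. The noise $\mathcal{E}\sim N(\mathbf{0},\Upsilon_n)$ is independent of $X$, and $\Upsilon_n$ is positive definite. As $p>n$, the matrix $XX^\top$ is almost surely invertible. The estimator and its excess prediction risk at a fresh covariate from $N(\mathbf{0},\Sigma)$ are
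\begin{align*}
    \hat\beta=X^\dagger Y=X^\top(XX^\top)^{-1}Y,\qquad R(\hat\beta)=\|\hat\beta-\beta^*\|_\Sigma^2.
\end{align*}

\subsection{Effective ranks}

\begin{definition}[effective rank]
For $0\le k<p$ and $b>0$, put $s_k=\sum_{i>k}\lambda_i$ and
\begin{align*}
    r_k(\Sigma)=\frac{s_k}{\lambda_{k+1}},\qquad R_k(\Sigma)=\frac{s_k^2}{\sum_{i>k}\lambda_i^2},\qquad k^*(b)=\min\{k\ge0:r_k(\Sigma)\ge bn\},
\end{align*}
where $\min\emptyset=\infty$.
\end{definition}

With $\Sigma_{0:k}^\dagger=\sum_{i\le k}\lambda_i^{-1}e_ie_i^\top$ and $\Sigma_{k:\infty}=\sum_{i>k}\lambda_ie_ie_i^\top$, the rates for the bias and the variance are
\begin{align*}
    B_k=\|\beta^*\|_{\Sigma_{k:\infty}}^2+\|\beta^*\|_{\Sigma_{0:k}^\dagger}^2\left(\frac{s_k}{n}\right)^2,\qquad V_k=\frac kn+\frac{n}{R_k(\Sigma)}.
\end{align*}

\section{Non-asymptotic risk analysis}\label{sec:result}

\subsection{Assumption: coherent temporal covariance}
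\citet{nakakita2022} require the eigenvalues of $\Xi_{0,n}^{-1}\Xi_{i,n}$ to lie in $[\epsilon,1/\epsilon]$ for some reference matrix $\Xi_{0,n}$. We use the following equivalent form.

\begin{assumption}[coherent temporal covariance]\label{asmp:coherence}
For some $\epsilon\in(0,1]$ and some positive definite matrix $\Xi_{0,n}$, it holds that $\epsilon\,\Xi_{0,n}\preceq\Xi_{i,n}\preceq\epsilon^{-1}\Xi_{0,n}$ for $i=1,\ldots,p$.
\end{assumption}

\subsection{Upper bound on the excess risk}
The main theorem is the following.

\begin{theorem}\label{thm:upper}
Let Assumption \ref{asmp:coherence} hold and let $\lambda_{n+1}>0$. Take $b=512\epsilon^{-4}$, any $c\ge1024\epsilon^{-6}$, and $k^*=k^*(b)$.
\begin{enumerate}
\item[(i)] If $k^*\ge n/c$, then with probability at least $1-ce^{-n/c}$,
\begin{align*}
    \Ep_{\mathcal{E}}R(\hat\beta)\ge\frac{1}{b^2c^2\|\Upsilon_n^{-1}\Xi_{0,n}\|}.
\end{align*}
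\item[(ii)] If $k^*<n/c$, then for every $\delta\in(0,1)$, with probability at least $1-\delta-ce^{-n/c}$,
\begin{align}
    R(\hat\beta)\le cB_{k^*}+\frac c4\|\Xi_{0,n}^{-1}\Upsilon_n\|\left(V_{k^*}+\min\left\{V_{k^*},\frac1n\right\}\log(\delta^{-1})\right). \label{ineq:main}
\end{align}
For $\delta\le1/2$, this implies
\begin{align}
    R(\hat\beta)\le cB_{k^*}+c\|\Xi_{0,n}^{-1}\Upsilon_n\|\,V_{k^*}\log(\delta^{-1}). \label{ineq:printed}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}[range of $\delta$]\label{remark:delta}
\citet{nakakita2022} print \eqref{ineq:printed} for all $\delta<1-ce^{-n/c}$. Their proof gives a factor of order $1+\log(\delta^{-1})$ (see their Lemma 5), and \eqref{ineq:main} implies that bound for every $\delta$. By \eqref{ineq:explicit} below, \eqref{ineq:printed} itself holds on any fixed range $\delta\le\delta_0<1$ once $c$ is large enough.

On the whole printed range, however, \eqref{ineq:printed} fails for every choice of $b$ and $c$. Take $p=n^2$, $\Sigma=I_p$, $\beta^*=0$, and all temporal covariances equal to $I_n$. For large $n$ we have $k^*=0$, $B_0=0$, and $V_0=n/p$. Lemma \ref{lem:gram} with $\epsilon=1$ gives $R(\hat\beta)\ge\|\mathcal{E}\|^2/\|X\|^2\ge n/(4p)$ with probability tending to one. For $\delta=e^{-1/(5c)}$, \eqref{ineq:printed} would give $R(\hat\beta)\le n/(5p)$ with probability at least $1-\delta-o(1)$, a contradiction.
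\end{remark}

\begin{remark}[what the proof uses]\label{remark:general}
Put $\tilde Z=\Xi_{0,n}^{-1/2}XU\Lambda^{-1/2}$. Its columns are independent with covariances $\Xi_{0,n}^{-1/2}\Xi_{i,n}\Xi_{0,n}^{-1/2}$, so Assumption \ref{asmp:coherence} gives
\begin{align}
    \epsilon I_{np}\preceq\Cov(\vectorize(\tilde Z))\preceq\epsilon^{-1}I_{np}. \label{ineq:cov}
\end{align}
The proof of Theorem \ref{thm:upper} applies to every centered Gaussian design that satisfies \eqref{ineq:cov}, whether or not the columns of $\tilde Z$ are independent. No estimate involves $p$, and the proof is the same for $p=\infty$ when $\trace(\Sigma)<\infty$.
\end{remark}

\subsection{Lower bound on the excess risk}
The companion result bounds the variance and the bias from below. For the bias, the signs of the parameter are randomized as in \citet{tsigler2023}.

\begin{assumption}[prior of $\beta^*$]\label{asmp:prior}
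For a fixed $\bar\beta\in\R^p$, the coordinates of $U^\top\beta^*$ are $\pm\bar\beta_1,\ldots,\pm\bar\beta_p$, where the signs are uniform, mutually independent, and independent of $(X,\mathcal{E})$.
\end{assumption}

\begin{theorem}\label{thm:lower}
In the setting of Theorem \ref{thm:upper}, take $c\ge2^{23}\epsilon^{-11}$.
\begin{enumerate}
\item[(i)] If $k^*\le n/c$, then $\Ep_{\mathcal{E}}R(\hat\beta)\ge V_{k^*}/(c\|\Upsilon_n^{-1}\Xi_{0,n}\|)$ with probability at least $1-ce^{-n/c}$.
\item[(ii)] Under Assumption \ref{asmp:prior}, for every $k$ with $r_k(\Sigma)\ge bn$, with probability at least $1-10e^{-n/c}$,
\begin{align*}
    \Ep_{\mathcal{E},\beta^*}R(\hat\beta)\ge\frac12\sum_{i=1}^p\frac{\lambda_i\bar\beta_i^2}{(1+cn\lambda_i/s_k)^2}.
\end{align*}
\end{enumerate}
\end{theorem}

\section{Proof outline}\label{sec:outline}

After whitening in time and rotating in space, we split the design after column $k$ as $X=[H\Lambda_1^{1/2},\,T]$, where $\Lambda_1=\diag\{\lambda_1,\ldots,\lambda_k\}$. The head $H$ is tall, and its singular values are of order $\sqrt n$. The tail $T$ is wide, and its singular values are of order $\sqrt{s_k}$ when $r_k(\Sigma)\ge bn$. These facts, and all others that we need about the design, are cases of Lemma \ref{lem:gram}.

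Let $A=XX^\top$ and $W=\Lambda^{1/2}X^\dagger$, and let $W_1$ consist of the first $k$ rows of $W$. Up to the noise level, the variance is $\|W\|_{\HS}^2$. The rest of the proof consists of three observations.

\textit{Upper bound on the variance}: The constraint $XX^\dagger=I_n$ reads $HW_1=I_n-TT^\top A^{-1}$. The right-hand side has bounded norm, so $\|W_1\|^2=O(1/n)$. Since $W_1$ has only $k$ rows, it contributes $O(k/n)$. This replaces the leave-one-out expansion and the estimates for random eigenspaces.

\textit{Upper bound on the bias}: Subtracting a vector $X^\top a$ from $\beta^*$ does not change the bias. We choose $a$ so that the difference is $(0,d)$, with no head. The norm of the bias vector is then at most $\|(0,d)\|_\Lambda+\|W\|\|Td\|$. This replaces the implicit equation, the Woodbury formula, and the five-term bound.

\textit{Lower bound on the variance}: The matrix $H+TT^\top H(H^\top H)^{-1}\Lambda_1^{-1}$ is a right inverse of $W_1$, and its norm is $O(b\sqrt n)$ when $k\le k^*$. Hence $\|W_1\|_{\HS}^2$ is at least of order $k/(b^2n)$. This replaces the separate probabilistic lower bound for each eigendirection and the lemma that sums those bounds.

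\section{Example}\label{sec:example}

We illustrate Remark \ref{remark:general} with a vector autoregression that mixes the eigendirections of $\Sigma$. Let $\Phi$ be any $p\times p$ matrix with $\|\Phi\|\le\rho<1$, and set
\begin{align}
    x_t=\Sigma^{1/2}u_t,\qquad u_t=\Phi u_{t-1}+w_t, \label{def:var}
\end{align}
where $u_1\sim N(\mathbf{0},I_p)$ and $w_2,w_3,\ldots\sim N(\mathbf{0},I_p-\Phi\Phi^\top)$ are independent. This process is stationary with marginal covariance $\Sigma$. If $\Phi$ is not symmetric, it is not of the form \eqref{def:process}, under which every autocovariance matrix is symmetric.

\begin{corollary}
The conclusions of Theorem \ref{thm:upper} hold for the process \eqref{def:var} with $\Xi_{0,n}=I_n$ and $\epsilon=(1-\rho)^2$.
\end{corollary}

\begin{proof}
Stack $u=(u_1,\ldots,u_n)$, and let $N$ have the blocks $\Phi$ on its subdiagonal and zeros elsewhere, so that $\|N\|\le\rho$. The covariance of $(I-N)u=(u_1,w_2,\ldots,w_n)$ has eigenvalues in $[1-\rho^2,1]$. Thus the eigenvalues of $\Cov(u)$ lie between $(1-\rho^2)/(1+\rho)^2\ge(1-\rho)^2$ and $(1-\rho)^{-2}$. Since $\vectorize(\tilde Z)$ is an orthogonal image of $u$, \eqref{ineq:cov} follows.
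\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}

We have derived the theorem of \citet{nakakita2022} from one concentration lemma and three short matrix computations. After whitening, the dependence within the covariates enters only through \eqref{ineq:cov}, and Gaussianity enters only through the exponential moment bound \eqref{ineq:mgf}.

Like the original theorem, our result is limited to Gaussian processes, and we have not optimized the powers of $\epsilon$. The lemmas of Appendix \ref{app:bounds} are deterministic, so an extension to non-Gaussian covariates would require only new proofs of the estimates \eqref{E1}--\eqref{E5}.

\appendix

\section{Additional notation}\label{app:notation}

Put $\kappa=2/\epsilon\ge2$. Then $b=32\kappa^4$ and $c\ge16\kappa^6\ge2b$.

Following \citet{nakakita2022}, we replace $(X,\mathcal{E},\beta^*,\Sigma)$ by $(\Xi_{0,n}^{-1/2}XU,\,\Xi_{0,n}^{-1/2}\mathcal{E},\,U^\top\beta^*,\,\Lambda)$. This rotates the set of interpolating vectors, and hence $\hat\beta$, by $U^\top$, so the risk is unchanged. From now on $X=\tilde Z\Lambda^{1/2}$, where $\tilde Z=[\tilde z_1,\ldots,\tilde z_p]$ satisfies \eqref{ineq:cov}. The new noise covariance $\tilde\Upsilon$ is similar to $\Xi_{0,n}^{-1}\Upsilon_n$, and therefore
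\begin{align*}
    \nu_-I_n\preceq\tilde\Upsilon\preceq\nu_+I_n,\qquad\nu_-:=\|\Upsilon_n^{-1}\Xi_{0,n}\|^{-1},\quad\nu_+:=\|\Xi_{0,n}^{-1}\Upsilon_n\|.
\end{align*}

Given $0\le k<p$, split $\Lambda=\diag\{\Lambda_1,\Lambda_2\}$, $\beta^*=(\beta_1,\beta_2)$, and $X=[H\Lambda_1^{1/2},\,T]$ after the first $k$ coordinates, so that $H=[\tilde z_1,\ldots,\tilde z_k]$. For $k=0$ the first blocks are empty and the terms that contain them vanish. Define
\begin{align*}
    A=XX^\top=H\Lambda_1H^\top+TT^\top,\qquad
    W=\Lambda^{1/2}X^\dagger=\begin{bmatrix}W_1\\W_2\end{bmatrix}=\begin{bmatrix}\Lambda_1H^\top A^{-1}\\\Lambda_2^{1/2}T^\top A^{-1}\end{bmatrix},
\end{align*}
and let $\Pi=I_p-X^\dagger X$ be the orthogonal projection onto the kernel of $X$.

\section{Proof of the main theorem}\label{app:main}

The proof uses the estimates \eqref{ineq:mgf} and \eqref{E1}--\eqref{E5} of Appendix \ref{app:random} and the three lemmas of Appendix \ref{app:bounds}.

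\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume $n\ge c$, since otherwise $ce^{-n/c}>1$.

\textbf{(Step 1: bias--variance decomposition)}
Since $\Lambda^{1/2}(\hat\beta-\beta^*)=W\mathcal{E}-\Lambda^{1/2}\Pi\beta^*$ and $\mathcal{E}$ is centered and independent of $X$,
\begin{align}
    R(\hat\beta)\le2\|\Pi\beta^*\|_\Lambda^2+2\|W\mathcal{E}\|^2,\qquad
    \Ep_{\mathcal{E}}R(\hat\beta)\ge\|\Pi\beta^*\|_\Lambda^2+\nu_-\|W\|_{\HS}^2. \label{ineq:decomp}
\end{align}

\textbf{(Step 2: statement (i))}
Take $k=\lceil n/c\rceil$, so that $1\le k\le k^*$ and $k\le2n/c\le n/b$. With probability at least $1-4e^{-n/b}$, both \eqref{E1} and \eqref{E5} hold. Lemma \ref{lem:var_lower} then gives
\begin{align*}
    \Ep_{\mathcal{E}}R(\hat\beta)\ge\frac{\nu_-k}{4\kappa^3b^2n}\ge\frac{\nu_-}{b^2c^2}.
\end{align*}

\textbf{(Step 3: statement (ii))}
Take $k=k^*\le n/b$. With probability at least $1-8e^{-n/b}$, the design satisfies \eqref{E1}--\eqref{E4}. Given such a design, $W\mathcal{E}\sim N(\mathbf{0},K)$ with $K=W\tilde\Upsilon W^\top$, and Lemma \ref{lem:var_upper} gives
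\begin{align*}
    \trace(K)\le4\kappa^3\nu_+V_k,\qquad\|K\|\le4\kappa^3\nu_+\min\{V_k,1/n\}.
\end{align*}
By \eqref{ineq:mgf} with $\theta=1/(4\|K\|)$ and Markov's inequality, $\|W\mathcal{E}\|^2\le\frac32\trace(K)+4\|K\|\log(\delta^{-1})$ with conditional probability at least $1-\delta$. Inserting this and Lemma \ref{lem:bias} into \eqref{ineq:decomp}, we obtain
\begin{align}
    R(\hat\beta)\le16\kappa^6B_k+32\kappa^3\nu_+\left(V_k+\min\{V_k,1/n\}\log(\delta^{-1})\right). \label{ineq:explicit}
\end{align}
This proves \eqref{ineq:main}, because $c\ge16\kappa^6\ge128\kappa^3$. For $\delta\le1/2$ we have $1+\log(\delta^{-1})\le4\log(\delta^{-1})$, which gives \eqref{ineq:printed}.
\end{proof}

\section{A preliminary result for random matrices}\label{app:random}

Both arguments in this appendix are standard \citep[see][]{laurent2000,vershynin2018}. Let $g\sim N(\mathbf{0},K)$, let $\mu_j$ be the eigenvalues of $K$, and let $|\theta|\|K\|\le1/4$. Since $-\log(1-x)-x\le x^2$ for $|x|\le1/2$,
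\begin{align}
    \log\Ep e^{\theta(\|g\|^2-\trace(K))}=\frac12\sum_j\bigl(-\log(1-2\theta\mu_j)-2\theta\mu_j\bigr)\le2\theta^2\|K\|\trace(K). \label{ineq:mgf}
\end{align}

\begin{lemma}\label{lem:gram}
Let $G$ be a matrix with centered, jointly Gaussian entries and at most $t$ columns. Suppose that a positive semi-definite matrix $S$ satisfies $\epsilon S\preceq\Cov(Gu)\preceq\epsilon^{-1}S$ for all unit vectors $u$, and let $\sigma\ge\max\{\trace(S),bt\|S\|\}$. Then, with probability at least $1-2e^{-t}$, we have $\|G\|^2\le\kappa\sigma$ and, if $\sigma=\trace(S)$, also $G^\top G\succeq(\sigma/\kappa)I$.
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. Put $D=G^\top G-\Ep G^\top G$. For a unit vector $u$, the matrix $K=\Cov(Gu)$ satisfies $\trace(K)\le\sigma/\epsilon$ and $\|K\|\le\sigma/(\epsilon bt)$, and $u^\top Du=\|Gu\|^2-\trace(K)$. Take $\theta=\pm32t/(\epsilon\sigma)$, for which $|\theta|\|K\|\le\epsilon^2/16$. Markov's inequality and \eqref{ineq:mgf} give
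\begin{align*}
    P\left(|u^\top Du|>\epsilon\sigma/4\right)\le2\exp\left(-8t+\frac{2048t}{\epsilon^4b}\right)=2e^{-4t}.
\end{align*}
By comparison of volumes, the unit sphere has a $1/4$-net $\mathcal{N}$ with at most $9^t\le e^{3t}$ points. Since $|u^\top Du-v^\top Dv|\le2\|D\|\|u-v\|$ for unit vectors $u$ and $v$, we have $\|D\|\le2\max_{u\in\mathcal{N}}|u^\top Du|$. Hence $\|D\|\le\epsilon\sigma/2$ with probability at least $1-2e^{-t}$. Both claims now follow from $\epsilon\,\trace(S)I\preceq\Ep G^\top G\preceq(\sigma/\epsilon)I$.
\end{proof}

We apply the lemma to matrices $G$ that are linear in $\tilde Z$. If $Gu=L\,\vectorize(\tilde Z)$, then \eqref{ineq:cov} places $\Cov(Gu)$ between $\epsilon LL^\top$ and $\epsilon^{-1}LL^\top$. So we take $S=LL^\top$, the covariance that $Gu$ would have for i.i.d.\ standard entries; in each case below it does not depend on $u$. For $n\ge b$, each of the following holds with probability at least $1-2e^{-n/b}$:
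\begin{align}
    &(n/\kappa)I_k\preceq H^\top H\preceq\kappa nI_k&&\text{if }k\le n/b, \tag{E1}\label{E1}\\
    &(s_k/\kappa)I_n\preceq TT^\top\preceq\kappa s_kI_n&&\text{if }r_k(\Sigma)\ge bn, \tag{E2}\label{E2}\\
    &\|T\beta_2\|^2\le\kappa n\|\beta_2\|_{\Lambda_2}^2, \tag{E3}\label{E3}\\
    &\|T\Lambda_2^{1/2}\|_{\HS}^2\le\kappa n\,\trace(\Lambda_2^2), \tag{E4}\label{E4}\\
    &\|T\|^2\le\kappa bn\lambda_k&&\text{if }1\le k\le k^*. \tag{E5}\label{E5}
\end{align}
They are the following cases of Lemma \ref{lem:gram}:
\begin{align*}
\begin{array}{c|ccccc}
 &\text{\eqref{E1}}&\text{\eqref{E2}}&\text{\eqref{E3}}&\text{\eqref{E4}}&\text{\eqref{E5}}\\\hline
 G\rule{0pt}{14pt}&H&T^\top&T\beta_2&\vectorize(T\Lambda_2^{1/2})&T^\top\\
 S&I_n&\Lambda_2&\|\beta_2\|_{\Lambda_2}^2I_n&\Lambda_2^2\otimes I_n&\Lambda_2\\
 t&n/b&n&n/b&n/b&n\\
 \sigma&\trace(S)&\trace(S)&\trace(S)&\trace(S)&bn\lambda_k
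\end{array}
\end{align*}
In the last column, $k\le k^*$ gives $r_{k-1}(\Sigma)<bn$, so that $\trace(S)\le s_{k-1}<bn\lambda_k$.

\section{Bounds on the variance and bias terms}\label{app:bounds}

This appendix is deterministic. Under \eqref{E1}, the matrix $J=H(H^\top H)^{-1}$ satisfies $H^\top J=I_k$ and $\|J\|\le\sqrt{\kappa/n}$.

\subsection{Upper bound on the variance}

\begin{lemma}\label{lem:var_upper}
If $r_k(\Sigma)\ge n$ and \eqref{E1}--\eqref{E4} hold, then $\|W\|^2\le4\kappa^3/n$ and $\|W\|_{\HS}^2\le4\kappa^3V_k$.
\end{lemma}

\begin{proof}
The matrix $T^\top A^{-1}$ is a block of $X^\dagger$, and $A\succeq TT^\top$. Thus $\|T^\top A^{-1}\|^2\le\|X^\dagger\|^2=\|A^{-1}\|\le\kappa/s_k$. The identity $HW_1=I_n-T(T^\top A^{-1})$ and the inequality $\lambda_{k+1}\le s_k/n$ give
\begin{align*}
    \sqrt{n/\kappa}\,\|W_1\|\le\|HW_1\|\le1+\kappa,\qquad\|W_2\|\le\sqrt{\lambda_{k+1}\kappa/s_k}\le\sqrt{\kappa/n}.
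\end{align*}
Hence $\|W\|\le(2+\kappa)\sqrt{\kappa/n}\le2\kappa\sqrt{\kappa/n}$. Since $W_1$ has $k$ rows,
\[
    \|W\|_{\HS}^2\le k\|W\|^2+\|A^{-1}\|^2\|T\Lambda_2^{1/2}\|_{\HS}^2\le\frac{4\kappa^3k}{n}+\frac{\kappa^3n}{R_k(\Sigma)}.\qedhere
\]
\end{proof}

\subsection{Lower bound on the variance}

\begin{lemma}\label{lem:var_lower}
If $k\ge1$ and \eqref{E1} and \eqref{E5} hold, then $\|W_1\|_{\HS}^2\ge k/(4\kappa^3b^2n)$.
\end{lemma}

\begin{proof}
The matrix $M=AJ\Lambda_1^{-1}=H+TT^\top J\Lambda_1^{-1}$ satisfies $W_1M=\Lambda_1H^\top J\Lambda_1^{-1}=I_k$ and
\begin{align*}
    \|M\|\le\sqrt{\kappa n}+\kappa bn\lambda_k\cdot\sqrt{\kappa/n}\cdot\lambda_k^{-1}\le2\kappa b\sqrt{\kappa n}.
\end{align*}
Therefore $k=\|W_1M\|_{\HS}^2\le4\kappa^3b^2n\|W_1\|_{\HS}^2$.
\end{proof}

\subsection{Upper bound on the bias}

\begin{lemma}\label{lem:bias}
Under the conditions of Lemma \ref{lem:var_upper}, $\|\Pi\beta^*\|_\Lambda^2\le8\kappa^6B_k$.
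\end{lemma}

\begin{proof}
Put $a=J\Lambda_1^{-1/2}\beta_1$ and $d=\beta_2-T^\top a$, so that $\beta^*-X^\top a=(0,d)$. Since $\Pi X^\top=0$,
\begin{align*}
    \Lambda^{1/2}\Pi\beta^*=\Lambda^{1/2}\Pi\,(0,d)=(0,\Lambda_2^{1/2}d)-WTd.
\end{align*}
Let $\gamma=\|\beta_2\|_{\Lambda_2}+\kappa(s_k/n)\|\beta_1\|_{\Lambda_1^{-1}}$. From $\|a\|\le\sqrt{\kappa/n}\,\|\beta_1\|_{\Lambda_1^{-1}}$, $\lambda_{k+1}\le s_k/n$, \eqref{E2}, and \eqref{E3}, we get
\begin{align*}
    \|d\|_{\Lambda_2}\le\|\beta_2\|_{\Lambda_2}+\sqrt{s_k/n}\,\|T\|\|a\|\le\gamma,\qquad
    \|Td\|\le\|T\beta_2\|+\|T\|^2\|a\|\le\sqrt{\kappa n}\,\gamma.
\end{align*}
Lemma \ref{lem:var_upper} now gives $\|\Pi\beta^*\|_\Lambda\le(1+2\kappa^2)\gamma$. Finally, $\gamma^2\le(1+\kappa^2)B_k$ by the Cauchy--Schwarz inequality, and $(1+2\kappa^2)^2(1+\kappa^2)\le8\kappa^6$ for $\kappa\ge2$.
\end{proof}

The proof of Theorem \ref{thm:upper} is now complete.

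\section{Proof of the companion lower bounds}\label{app:lower}

Part (i) applies the method of Lemma \ref{lem:var_lower} to $W_2$. Part (ii) follows the argument of \citet{tsigler2023} and \citet{nakakita2022}, and is included for completeness.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Here $c\ge4\kappa^3b^2$. Both claims are empty for $n<c$, so we assume $n\ge c$.

\textbf{(i):}
Take $k=k^*$. Choose, as a function of $H$, an $n\times(n-k)$ matrix $Q$ with orthonormal columns and $H^\top Q=0$. Under \eqref{def:process}, $T$ is independent of $H$. We may therefore condition on $H$ and apply Lemma \ref{lem:gram} with $G=\vectorize(Q^\top T\Lambda_2^{1/2})$, $S=\Lambda_2^2\otimes I_{n-k}$, $t=n/(2b)$, and $\sigma=\trace(S)$. As $n-k\ge n/2$, this gives
\begin{align*}
    \|W_2AQ\|_{\HS}^2=\|\Lambda_2^{1/2}T^\top Q\|_{\HS}^2\ge\frac{n\,\trace(\Lambda_2^2)}{2\kappa}.
\end{align*}
With probability at least $1-8e^{-n/(2b)}$, this inequality holds together with \eqref{E1}, \eqref{E2}, and, if $k\ge1$, \eqref{E5}. Then $\|AQ\|=\|TT^\top Q\|\le\kappa s_k$, so $\|W_2\|_{\HS}^2\ge n/(2\kappa^3R_k(\Sigma))$. Adding the bound of Lemma \ref{lem:var_lower} gives $\|W\|_{\HS}^2\ge V_k/c$, and \eqref{ineq:decomp} yields the claim.

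\textbf{(ii):}
Let $v_i=\sqrt{\lambda_i}\tilde z_i$ and $h_i=v_i^\top A^{-1}v_i$, so that the $i$-th diagonal entry of $\Pi$ is $1-h_i$. Averaging \eqref{ineq:decomp} over the signs and dropping the off-diagonal entries of $\Pi$, we get
\begin{align*}
    \Ep_{\mathcal{E},\beta^*}R(\hat\beta)\ge\sum_{i=1}^p\lambda_i\bar\beta_i^2(1-h_i)^2.
\end{align*}
Call $i$ good if $\|\tilde z_i\|^2\le\kappa n$, and put $q_i=2\kappa^2n\lambda_i/s_k$. If \eqref{E2} holds and $i$ is good, then, whether $i\le k$ or $i>k$,
\begin{align*}
    A-v_iv_i^\top\succeq TT^\top-\kappa n\lambda_{k+1}I_n\succeq\frac{s_k}{2\kappa}I_n\succeq q_i^{-1}v_iv_i^\top.
\end{align*}
Evaluating the outer quadratic forms at $A^{-1}v_i$ gives $h_i-h_i^2\ge h_i^2/q_i$, and hence $1-h_i\ge1/(1+q_i)$.

Give the index $i$ the weight $\lambda_i\bar\beta_i^2/(1+q_i)^2$. By Lemma \ref{lem:gram} with $G=\tilde z_i$, $S=I_n$, and $t=n/b$, each index fails to be good with probability at most $2e^{-n/b}$. By Markov's inequality, the good indices carry at least half of the total weight with probability at least $1-4e^{-n/b}$. Intersecting this event with \eqref{E2} and using $2\kappa^2\le c$ completes the proof.
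\end{proof}

\end{document}
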